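\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,textwidth=150mm,textheight=235mm,centering]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of the plasticity of the ball of $c_0$]
  {A short proof of the plasticity of the closed unit ball of real $c_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

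\begin{document}

\begin{abstract}
We give a short proof of Tang's theorem that the nonexpansive bijections of the closed unit ball of real $c_0$ are exactly the signed permutations of coordinates. The only nonelementary result used is Brouwer's fixed point theorem. The argument also recovers Tang's rigidity theorem for normalized surjections, and it applies without change to $c_0(\Gamma)$ for an arbitrary set $\Gamma$.
\end{abstract}

\maketitle

\section{Introduction}

A map between metric spaces is \emph{nonexpansive} if it increases no distance, and \emph{noncontractive} if it decreases none. In the terminology of Naimpally, Piotrowski, and Wingler~\cite{NPW06}, a metric space is \emph{plastic} when all its nonexpansive bijections onto itself are isometries. Compact spaces have this property, by a theorem of Freudenthal and Hurewicz~\cite{FH36}.

Cascales, Kadets, Orihuela, and Wingler~\cite{CKOW16} showed that strictly convex Banach spaces have plastic closed unit balls, and asked whether all Banach spaces do. The answer is affirmative for $\ell_1$~\cite{KZ16}, for $c$~\cite{Leo22}, for certain $C(K)$ spaces~\cite{Fak24}, and for $\ell_\infty$~\cite{HL26}. It is negative in general: Colbrook and Sadeghi~\cite{CS26} have presented a separable counterexample.

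The positive results just listed rely on extreme points, and the ball of $c_0$ has none. For this ball, Leo~\cite[Theorem~3.1]{Leo22} proved that a nonexpansive bijection with continuous inverse is an isometry. Zavarzina~\cite{Zav26} settled the corresponding problem for the sphere of $c_0$. Tang~\cite[Theorem~3.5]{Tan26} then showed that every nonexpansive bijection of the ball is a signed permutation of coordinates. His is the only earlier proof known to us, and the purpose of this note is to simplify it.

We work with an arbitrary nonempty set $\Gamma$; the case of $c_0$ is $\Gamma=\N$. The space $c_0(\Gamma)$ consists of the real families $x=(x_j)_{j\in\Gamma}$ for which $\{j:\abs{x_j}\ge\varepsilon\}$ is finite for all $\varepsilon>0$. Its norm is $\norm{x}=\max_j\abs{x_j}$, its unit vectors are $e_j$, and its closed unit ball is $B$. We put $\supp(x)=\{j:x_j\ne0\}$ and denote the coordinates of $T(x)$ by $T_j(x)$. Inequalities between vectors are coordinatewise. The \emph{finite cubes}
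\[
  Q_S=\{x\in B:\supp(x)\subseteq S\}\qquad(S\subseteq\Gamma\text{ finite})
\]
are compact, and their union is dense in $B$. A \emph{signed permutation} is a surjective linear isometry $U$ of $c_0(\Gamma)$ of the form $(Ux)_{\sigma(i)}=\alpha_ix_i$, where $\sigma$ is a bijection of $\Gamma$ and $\alpha_i=\pm1$.

Write $x\preceq y$ if each $x_j$ lies in the closed interval with endpoints $0$ and $y_j$. This is a partial order. As in~\cite{Tan26}, a map $T\colon B\to B$ is \emph{normalized} if
\begin{equation}\tag{N}\label{eq:N}
  T(x)\preceq x\qquad(x\in B).
\end{equation}
Such a map never enlarges a support, so it fixes $0$ and sends each $Q_S$ into itself.

The plan of the proof comes from the earlier work. The reduction to normalized maps, by means of covering pairs and test vectors of signs, is Leo's~\cite[Section~3]{Leo22}. From Tang~\cite{Tan26} we take the idea of playing two auxiliary preimages against openness on a finite cube to show that supports are preserved, and the final argument with backward orbits.

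The main change is the choice of the two preimages. We take consecutive terms of one backward orbit, which gives a chain $x\preceq u\preceq v$ with $T(v)=u$. The single inequality~\eqref{eq:key} then replaces the strictly positive preimages, the peak set, and the analysis of the coordinates where a distance is attained in~\cite[Lemma~3.1 and Theorem~3.3]{Tan26}. The preliminaries also become shorter. One test vector yields the whole normalization, with no approximation step and no separate argument for the bound on moduli. One application of Brouwer's theorem yields openness, in place of a no-retraction lemma and three concatenated homotopies. Unlike the proofs in~\cite{Leo22,Tan26}, ours needs no vectors of full support, and for this reason $\Gamma$ may be uncountable.

Section~2 contains the two preliminaries and Section~3 the main argument. No result from the papers cited above is used in the proofs.

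\section{Normalization and openness on finite cubes}

We begin with Leo's reduction. Its proof repeatedly uses the fact that two numbers in $[-1,1]$ can be more than $1$ apart only if their product is negative.

\begin{proposition}\label{prop:normal}
If $F\colon B\to B$ is a nonexpansive bijection, then $U^{-1}\circ F$ is normalized for some signed permutation $U$.
\end{proposition}

\begin{proof}
Call $p,q\in B$ a \emph{covering pair} if every point of $B$ is within distance $1$ of $p$ or of $q$. Being nonexpansive and onto, $F$ maps covering pairs to covering pairs. If such a pair has $p_k\ne0$ and $q_l\ne0$, then $k=l$ and $p_kq_k<0$. Otherwise some $y\in B$ would have $y_k=-\sgn p_k$ and $y_l=-\sgn q_l$, and would not be covered. So two nonzero vectors forming a covering pair lie on opposite halves of one coordinate axis.

Applied to the image of the covering pair $0,0$, this gives $F(0)=0$. The covering pairs $se_i,-te_i$ with $s,t\in(0,1]$ therefore have nonzero images. Hence there are $\sigma(i)\in\Gamma$ and $\alpha_i=\pm1$ such that
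\begin{equation}\label{eq:axis}
  F(te_i)\text{ is a positive multiple of }\alpha_it\,e_{\sigma(i)}\qquad(0<\abs{t}\le1).
\end{equation}
By continuity, $F$ maps the segment $[-e_i,e_i]$ onto a neighborhood of $0$ in the axis $\R e_{\sigma(i)}$. Since $F$ is injective, so is $\sigma$.

Now let $x\in B$ and $k\in\Gamma$ satisfy $c:=\abs{F_k(x)}>0$. We claim that there is an index $j$ with
\begin{equation}\label{eq:claim}
  \sigma(j)=k,\qquad \abs{x_j}\ge c,\qquad \sgn F_k(x)=\alpha_j\sgn x_j.
\end{equation}
Let $y\in B$ be the finitely supported vector whose nonzero coordinates are
\[
  y_k=-\sgn F_k(x),\qquad
  y_{\sigma(j)}=\alpha_j\sgn x_j\quad\text{for }\abs{x_j}\ge c,\ \sigma(j)\ne k,
\]
and put $w=F^{-1}(y)$. As $\norm{x-w}\ge\norm{F(x)-y}\ge1+c$, some $j$ has $\abs{x_j-w_j}\ge1+c$. Then $\abs{x_j}\ge c$ and $x_jw_j<0$. With $s=\sgn x_j$ we get
\[
  \norm{y-F(-se_j)}\le\norm{w+se_j}\le1,
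\]
so $y_{\sigma(j)}\ne\alpha_js$ by~\eqref{eq:axis}. By the definition of $y$, this forces $\sigma(j)=k$ and $\sgn F_k(x)=\alpha_js$, which proves~\eqref{eq:claim}.

Taking $x=F^{-1}(e_k)$ in~\eqref{eq:claim} shows that $\sigma$ is onto. Taking $k=\sigma(i)$ shows that $\alpha_iF_{\sigma(i)}(x)$ always lies between $0$ and $x_i$. This is~\eqref{eq:N} for $U^{-1}\circ F$, where $(Ux)_{\sigma(i)}=\alpha_ix_i$.
\end{proof}

The next lemma is a special case of invariance of domain~\cite[Theorem~2B.3]{Hat02}, so a reader who accepts that theorem may skip the proof. We derive it from Brouwer's theorem that a continuous self-map of a finite-dimensional closed cube has a fixed point~\cite[Corollary~2.15]{Hat02}. The path $\gamma$ below is the one underlying the homotopies in~\cite[Proposition~2.6]{Tan26}.

\begin{lemma}\label{lem:open}
Let $T\colon B\to B$ be continuous, normalized, and injective on $Q_S$, where $S$ is finite and nonempty. Let $z\in Q_S$ with $\norm{z}<1$, and let $\delta>0$. Then every $y\in\R^S=\operatorname{span}\{e_j:j\in S\}$ close enough to $T(z)$ equals $T(w)$ for some $w\in Q_S$ with $\norm{w-z}\le\delta$.
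\end{lemma}

\begin{proof}
By compactness $T|_{Q_S}$ has a continuous inverse, so it suffices to show that $y\in T(Q_S)$. By injectivity, the compact set $K=\{T(a):a\in Q_S,\ \norm{a}=1\}$ misses the path $s\mapsto T(sz)$, $0\le s\le1$, which joins $0$ to $T(z)$. For $y$ close to $T(z)$ there is thus a path $\gamma\colon[0,2]\to\R^S\setminus K$ with $\gamma=y$ on $[0,1]$ and $\gamma(2)=0$. Put
\[
  h(a)=T\!\left(\frac{a}{\max(1,\norm{a})}\right)-\gamma(\norm{a})\qquad(a\in2Q_S).
\]
Suppose that $y\notin T(Q_S)$. Then $h(a)\ne0$ for $\norm{a}\le1$. Also $h(a)\ne0$ for $\norm{a}\ge1$, because $\gamma$ avoids $K$. Brouwer's theorem gives $a\in2Q_S$ with $a=-2h(a)/\norm{h(a)}$. Then $\norm{a}=2$, so $T(a/2)=h(a)$ is a negative multiple of $a$, contrary to~\eqref{eq:N}.
\end{proof}

\section{Proof of the main theorem}

The central step is that no coordinate can be erased. If one were, we would find a point $z$ at which $T_i$ is as small as its distance from a point $u$ allows. Lemma~\ref{lem:open} would then lower $T_i$ further without increasing that distance.

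\begin{lemma}\label{lem:support}
Let $T\colon B\to B$ be a normalized nonexpansive surjection that is injective on every finite cube. Then $\supp(T(x))=\supp(x)$ for all $x\in B$.
\end{lemma}

\begin{proof}
Suppose that $x_i\ne0$ and $T_i(x)=0$. Let $y$ be $x$ with its $i$-th coordinate replaced by $\sgn x_i$, and choose $u,v\in B$ with
\[
  T(u)=y,\qquad T(v)=u.
\]
Then $x\preceq y\preceq u\preceq v$ by~\eqref{eq:N}. Conjugating $T$ by a change of signs of coordinates preserves all hypotheses, so we may assume that $v\ge0$. Thus $0\le x\le u\le v$, $x_i>0$, and $T_i(u)=v_i=1$. Put
\[
  S=\{j:v_j\ge\tfrac13\},\qquad z=\sum_{j\in S}\frac{1+x_j}{3}\,e_j.
\]
The set $S$ is finite and contains $i$. On $S$ we have $\frac13\le z_j\le\frac23$ and $\abs{z_j-x_j}=\frac13\abs{1-2x_j}$. Off $S$ we have $0=z_j\le x_j\le v_j<\frac13$. Hence
\[
  \norm{z-x}\le\tfrac13,\qquad\norm{z-v}\le\tfrac23.
\]
Lemma~\ref{lem:open} provides $t>0$ and $w\in Q_S$ with
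\[
  T(w)=T(z)-te_i,\qquad\norm{w-z}\le x_i/3.
\]
The last inequality gives $w\ge0$ and $w_i\ge\frac13$.

We check that $\norm{u-w}\le\frac23$. For every $j$,
\[
  w_j-u_j\le w_j-x_j\le\norm{w-z}+\norm{z-x}\le\tfrac23.
\]
In the other direction, $u_i-w_i\le1-\frac13$. For $j\ne i$, the bound $T_j(w)\le w_j$ from~\eqref{eq:N} gives
\begin{equation}\label{eq:key}
  u_j-w_j\le u_j-T_j(w)=T_j(v)-T_j(z)\le\norm{v-z}\le\tfrac23.
\end{equation}
So $\norm{u-w}\le\frac23$, and we reach the contradiction
\[
  1=T_i(u)-T_i(x)=\bigl(T_i(u)-T_i(w)\bigr)-t+\bigl(T_i(z)-T_i(x)\bigr)\le\tfrac23-t+\tfrac13<1.\qedhere
\]
\end{proof}

Backward orbits now give the rigidity statement, which for $\Gamma=\N$ is~\cite[Theorem~3.3]{Tan26}.

\begin{theorem}\label{thm:rigid}
The identity is the only normalized nonexpansive surjection $T\colon B\to B$ that is injective on every finite cube.
\end{theorem}

\begin{proof}
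Given $a\in Q_S$, choose $a^{(0)}=a,a^{(1)},a^{(2)},\ldots$ in $B$ with $T(a^{(n+1)})=a^{(n)}$. These points lie in $Q_S$ by Lemma~\ref{lem:support}. Since $a^{(n)}\preceq a^{(n+1)}$, each of their finitely many nonzero coordinates is monotone and bounded, so the sequence converges in norm. Therefore
\[
  \norm{T(a)-a}=\norm{T^{n+1}(a^{(n)})-T^{n+1}(a^{(n+1)})}\le\norm{a^{(n)}-a^{(n+1)}}\longrightarrow0.
\]
Thus $T$ fixes every finitely supported point, and $T=\id_B$ by density.
\end{proof}

The main theorem follows; for $\Gamma=\N$ it is~\cite[Theorem~3.5]{Tan26}.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a nonempty set, and let $F$ be a nonexpansive bijection of the closed unit ball $B$ of real $c_0(\Gamma)$ onto itself. Then
\[
  F_{\sigma(i)}(x)=\alpha_ix_i\qquad(x\in B,\ i\in\Gamma)
\]
for a unique bijection $\sigma$ of $\Gamma$ and unique signs $\alpha_i=\pm1$. In particular, $F$ extends to a surjective linear isometry of $c_0(\Gamma)$, and $B$ is plastic.
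\end{theorem}

\begin{proof}
With $U$ as in Proposition~\ref{prop:normal}, the map $U^{-1}\circ F$ is a normalized nonexpansive bijection of $B$. By Theorem~\ref{thm:rigid} it is the identity, so $F=U|_B$. The values $F(e_i)=\alpha_ie_{\sigma(i)}$ determine $\sigma$ and the signs.
\end{proof}

As a consequence, countability can be dropped from~\cite[Corollary~3.6]{Tan26}.

\begin{corollary}\label{cor:discrete}
For every discrete space $L$, each nonexpansive or noncontractive bijection of a closed ball of $C_0(L,\R)$ onto itself is an isometry.
\end{corollary}

\begin{proof}
We have $C_0(L,\R)=c_0(L)$. Translate and rescale the ball, and apply Theorem~\ref{thm:main} to the map or to its inverse.
\end{proof}

\begin{remark}
Tang's examples~\cite[Examples~3.7--3.9]{Tan26} show that Theorem~\ref{thm:rigid} fails without surjectivity, and also without injectivity on finite cubes. In our proof of that theorem, surjectivity serves only to produce backward orbits, and injectivity enters only through Lemma~\ref{lem:open}. Tang also asks which noncompact locally compact spaces $L$ make the ball of $C_0(L,\R)$ plastic~\cite[Remark~3.10]{Tan26}. Corollary~\ref{cor:discrete} covers all discrete $L$. It does not address the general question.
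\end{remark}

\end{document}
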